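# On the compact imbedding of Tadmor's spaces, with applications to Euler's equations

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of Tadmor's theorem that the spaces $\vee^{p2}(\log\vee)^\alpha$ on a bounded domain imbed compactly in $H^{-1}(\mathbb R^N)$ if $p>\frac{2N}{N+2}$, or if $p=\frac{2N}{N+2}$ and $\alpha>\frac12$. Earlier proofs use wavelets, sparse domination or Littlewood–Paley theory. Here Plancherel's identity is applied to the indicator function of a ball, and the result is integrated over the radius. The argument covers all dimensions, and measures as well as functions.

We also give self-contained proofs of Tadmor's results on approximate solutions of Euler's equations in two and three dimensions.

# Contents

1. Introduction
2. The spaces $\vee^{pq}(\log\vee)^\alpha$
3. Compact imbeddings
4. Approximate solutions of Euler's equations
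   - 4.1 The 2D Euler equations
   - 4.2 The 3D Euler equations

# 1 Introduction

We revisit the spaces $\vee^{pq,\alpha}=\vee^{pq}(\log\vee)^\alpha$ of Tadmor [12], which control the mass of a function on families of disjoint balls. Their role in fluid dynamics comes from the criterion of Lopes Filho, Nussenzveig Lopes and Tadmor [10]: approximate Euler solutions converge strongly when their vorticities are precompact in $H^{-1}_{\rm loc}$. The main theorem of [12], Theorem 3.1 there, supplies this compactness.

**Theorem.** *Let $\Omega\subset\mathbb R^N$ be bounded. A bounded family in $\vee^{p2,\alpha}(\Omega)$ is precompact in $H^{-1}(\mathbb R^N)$ if $p>\frac{2N}{N+2}$, or if $p=\frac{2N}{N+2}$ and $\alpha>\frac12$. The same holds for measures.*

The proof in [12] requires an orthonormal basis of compactly supported $H^1$ wavelets and the estimate of the $H^{-1}$ norm by wavelet coefficients. Domínguez and Milman [3] recovered and sharpened the theorem in two ways. One is through sparse domination of fractional maximal operators and a sparse description of $H^{-1}$. The other is through an imbedding in a space $T_\Psi$ with prescribed decay of Fourier tails, in the framework of Besov spaces and extrapolation.

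Our proof uses none of these tools. The weight $(1+|\xi|^2)^{-1}$ is dominated by a superposition of the indicators of the balls $|\xi|\le1/r$, so there is no need to separate one frequency scale from another. It is enough to have a kernel whose Fourier transform is bounded below near the origin, with no smoothness, vanishing moments or orthogonality. The indicator of a ball is such a kernel, and convolution with it gives exactly the masses that define $\vee^{p2,\alpha}$. The whole proof consists of one identity in §2 and three displays in §3.

The ingredients are classical, and our contribution is the shortcut they provide. The identity in §2 is the usual passage between discrete and continuous norms on Wiener's amalgam spaces [6]. The Plancherel step is the argument of Gallagher's lemma [7]. Estimating an energy by an integral of ball masses over all radii is familiar from Wolff's inequality [8]. Lanthaler [9] used a related approach, through vorticity correlations, under a two-dimensional Morrey condition.

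In §4, which is not needed for the main theorem, we derive the two results on Euler's equations stated in the introduction of [12].

**Theorem.** *Let $\{u^\varepsilon\}$ be approximate solutions of the 2D Euler equations, with vorticities uniformly bounded in $\widetilde\vee^{12,\alpha}_{\rm loc}$, $\alpha>0$. Then a subsequence converges weakly to a weak solution. If $\alpha>\frac12$, it converges strongly in $L^\infty([0,T];L^2_{\rm loc})$.*

**Theorem.** *Let $\{u^\varepsilon\}$ be approximate solutions of the 3D Euler equations whose vorticities satisfy the alignment condition (4.4). Then the vorticities are uniformly bounded in $\vee^{\frac652}$ on every bounded set.*

For $0<\alpha\le\frac12$ the two-dimensional argument is that of Delort [1] and Schochet [11], as in [12], and we claim no new idea there. In three dimensions a single test function replaces the decomposition of the Coulomb energy used in [12].

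# 2 The spaces $\vee^{pq}(\log\vee)^\alpha$

Fix $0<R_0<\frac12$. All balls are open, $1/p+1/p'=1$, and measures may be complex or vector valued.

**Definition 2.1** *For $1\le p\le q<\infty$ and $\alpha\in\mathbb R$, the space $\widetilde\vee^{pq,\alpha}$ consists of the Radon measures $\mu$ on $\mathbb R^N$ for which*

$$\|\mu\|_{pq,\alpha}:=\sup\Big(\sum_j\big(R_j^{-N/p'}|\log R_j|^\alpha\,|\mu|(B_j)\big)^q\Big)^{1/q}<\infty .$$

*The supremum is over families of disjoint balls $B_j$ with radii $R_j\le R_0$.*

We drop the tilde when $\mu=f\,dx$, and omit $\alpha$ when it is zero. The space $\widetilde\vee^{pq,\alpha}(\Omega)$ consists of the elements carried by $\Omega$. Thus functions on $\Omega$ are extended by zero and balls may cross $\partial\Omega$, as in the estimate (2.4) of [12] (see Remark 2 in §3). The subscript "loc" means that the bound holds after multiplication by any $\chi\in C_c^\infty$.

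**Lemma 2.1** *For $0<r\le R_0$,*

$$\int_{\mathbb R^N}|\mu|(B_r(x))^q\,dx\le(2r)^N\big(r^{N/p'}|\log r|^{-\alpha}\|\mu\|_{pq,\alpha}\big)^q. \tag{2.1}$$

**Proof.** The left side equals

$$\int_{[0,2r)^N}\sum_{j\in\mathbb Z^N}|\mu|(B_r(x+2rj))^q\,dx,$$

and for each $x$ the balls in the sum are disjoint. ∎

# 3 Compact imbeddings

We write

$$\hat\mu(\xi)=\int e^{-ix\cdot\xi}d\mu(x),\qquad \|\mu\|_{H^{-1}}^2=\int\frac{|\hat\mu(\xi)|^2}{1+|\xi|^2}\,d\xi .$$

**Theorem 3.1** *Let $\Omega\subset\mathbb R^N$ be bounded, and let $\{f_n\}$ be a bounded sequence in $\widetilde\vee^{p2,\alpha}(\Omega)$. Suppose that*

*(a) $p>\frac{2N}{N+2}$, or*

*(b) $p=\frac{2N}{N+2}$ and $\alpha>\frac12$.*

*Then $\{f_n\}$ is precompact in $H^{-1}(\mathbb R^N)$, and hence in $H^{-1}_{\rm loc}(\mathbb R^N)$.*

**Proof.** Let $\mu\in\widetilde\vee^{p2,\alpha}(\Omega)$ and $0<r\le R_0$. The function $x\mapsto\mu(B_r(x))$ has Fourier transform $\hat\mu(\xi)\int_{B_r(0)}\cos(y\cdot\xi)\,dy$. For $|\xi|\le1/r$ the cosine exceeds $\frac12$. Plancherel's identity and (2.1) therefore give

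$$E_r(\mu):=\int_{|\xi|\le1/r}|\hat\mu|^2d\xi\le\frac{4(2\pi)^N}{|B_r|^2}\int|\mu(B_r(x))|^2dx\le C_N\,r^{N-2N/p}|\log r|^{-2\alpha}\|\mu\|_{p2,\alpha}^2. \tag{3.1}$$

Since $\frac{R_0^2}{1+|\xi|^2}\le\min(R_0,|\xi|^{-1})^2=\int_0^{R_0}1_{\{|\xi|\le1/r\}}\,2r\,dr$, Fubini's theorem gives

$$R_0^2\,\|\mu\|_{H^{-1}}^2\le2\int_0^{R_0}E_r(\mu)\,r\,dr. \tag{3.2}$$

Conditions (a) and (b) say exactly that

$$\int_0^{R_0}r^{1+N-2N/p}|\log r|^{-2\alpha}\,dr<\infty. \tag{3.3}$$

In particular each $f_n$ lies in $H^{-1}$.

Finitely many balls of radius $R_0$ cover $\overline\Omega$, so the $f_n$ have bounded total mass. Pass to a subsequence that converges weakly as measures. Then $\hat f_n$ converges pointwise and boundedly, so $E_r(f_n-f_m)\to0$ for each $r$ as $n,m\to\infty$. By (3.1) and (3.3), dominated convergence applies in (3.2) with $\mu=f_n-f_m$. The subsequence is therefore Cauchy in $H^{-1}$. ∎

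*Remarks.*

1. Only lattices of equal balls were used. The two-dimensional threshold $\alpha>\frac12$ should be compared with the threshold $\alpha>1$ for the Morrey condition on a single ball [2, 10], which is shown to be sharp in [4].

2. Definition 2.1 of [12] mentions only balls contained in $\Omega$, whereas the proof there sums over cubes that cover $\Omega$. We have followed the proof. If only interior balls are controlled, Theorem 3.1 applies to $\chi f_n$ for each $\chi\in C_c^\infty(\Omega)$, after $R_0$ is decreased. This gives precompactness in $H^{-1}_{\rm loc}(\Omega)$.

   Interior balls alone cannot give compactness across the boundary. In the unit disc, take smooth $0\le f_h\le h^{-5/4}$ supported in $1-2h<|x|<1-h$, with $\int f_h\sim h^{-1/4}$. An interior disc of radius $R<\frac12$ meets this annulus within a cap of height $O(h)$ and area $O(h^{3/2}R^{1/2})$. Hence, for disjoint interior discs,
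   $$\sum_j|\log R_j|^{2\alpha}\Big(\int_{B_j}f_h\Big)^2\le Ch^{1/4}\int f_h\le C .$$
   Yet $\int f_h\to\infty$, so $\{f_h\}$ is unbounded in $H^{-1}_{\rm loc}(\mathbb R^2)$.

3. Lemma 2.1 also gives the extension to Besov spaces. Let $\Delta_k$, $k\ge0$, be the Littlewood–Paley blocks. They are convolutions with Schwartz functions, equal to $2^{kN}\varphi(2^k\cdot)$ for $k\ge1$. The norm of $B^s_\eta(L^q)$, $1\le\eta\le\infty$, is the $\ell^\eta$ norm of the sequence $2^{ks}\|\Delta_kf\|_{L^q}$.

**Theorem 3.2** *For bounded $\Omega$, the space $\widetilde\vee^{pq,\alpha}(\Omega)$ imbeds compactly in $B^s_\eta(L^q)$ if $\frac1p<\frac1q-\frac sN$, or if $\frac1p=\frac1q-\frac sN$ and $\alpha>1/\eta$.*

**Proof.** Choose points $z_i$ and summable $c_i\ge0$ with $|\varphi|\le\sum_ic_i1_{B_1(z_i)}$. For $r=2^{-k}\le R_0$ we have $|\Delta_k\mu(x)|\le r^{-N}\sum_ic_i|\mu|(B_r(x-rz_i))$. By (2.1),

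$$2^{ks}\|\Delta_k\mu\|_{L^q}\le C\,2^{k(s+N/p-N/q)}k^{-\alpha}\|\mu\|_{pq,\alpha}.$$

The tails of this majorant tend to zero in $\ell^\eta$. Along a weakly convergent sequence of measures carried by $\Omega$, each fixed block converges in $L^q$ by dominated convergence. The claim follows. ∎

Theorem 3.2 of [12] is printed with $1/q'$ in place of $1/q$. For $q\le2$ that range is contained in ours. For $q>2$ it is too large, because the dilations $2^{kN/p}f(2^kx)$ stay bounded in $\vee^{pq}$ and force $\frac1p\le\frac1q-\frac sN$.

# 4 Approximate solutions of Euler's equations

Following [2, 12], a family of *approximate solutions* is a family of divergence-free fields $u^\varepsilon$ that is bounded in $L^\infty([0,T];L^2_{\rm loc})\cap{\rm Lip}([0,T];H^{-L}_{\rm loc})$ for some $L$, and satisfies

$$\int_0^T\!\!\int\big(\Phi_t\cdot u^\varepsilon+(D\Phi\,u^\varepsilon)\cdot u^\varepsilon\big)\,dx\,dt+\int\Phi(x,0)\cdot u^\varepsilon(x,0)\,dx\longrightarrow0\quad(\varepsilon\to0) \tag{4.1}$$

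for all divergence-free $\Phi\in C_c^\infty(\mathbb R^N\times[0,T))$. A *weak solution* is a divergence-free $u\in L^\infty([0,T];L^2_{\rm loc})$ for which this expression vanishes. We put $\omega^\varepsilon=\operatorname{curl}u^\varepsilon$.

By the Arzelà–Ascoli theorem, any sequence from the family has a subsequence $u_n$ and a limit $u$ such that

$$u_n(t)\rightharpoonup u(t)\ \text{ weakly in }L^2_{\rm loc},\ \text{ uniformly in }t\in[0,T]. \tag{4.2}$$

The $L^2$ and $\vee$ norms are lower semicontinuous under convergence of distributions. Hence bounds assumed for almost every $t$ hold for every $t$, and they pass to $u$.

The following statement contains Corollaries 4.1 and 4.2 of [12]. The reduction to $H^{-1}$ compactness is that of [10].

**Corollary 4.1** *Let $N\ge2$, and let $\{\omega^\varepsilon\}$ be bounded in $L^\infty([0,T];\widetilde\vee^{p2,\alpha}_{\rm loc})$ with $p,\alpha$ as in Theorem 3.1. Then $\{u^\varepsilon\}$ is precompact in $L^\infty([0,T];L^2_{\rm loc})$, and its limits as $\varepsilon\to0$ are weak solutions.*

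**Proof.** Take $\chi\in C_c^\infty$ and arbitrary times $t_n$. Set $v_n=u_n(t_n)-u(t_n)$ and $g_n=\chi v_n$. By (4.2), $g_n\rightharpoonup0$ in $L^2$. Moreover,

$$\operatorname{div}g_n=\nabla\chi\cdot v_n,\qquad\operatorname{curl}g_n=\chi\operatorname{curl}v_n+\nabla\chi\wedge v_n .$$

The term $\chi\operatorname{curl}v_n$ is bounded in $\widetilde\vee^{p2,\alpha}$. The other terms, and $g_n$ itself, are bounded in $L^2\subset\vee^{22}$. By Theorem 3.1 they are all precompact in $H^{-1}$, so they tend to zero there. The identity $|\xi|^2|\hat g|^2=|\xi\cdot\hat g|^2+|\xi\wedge\hat g|^2$ gives

$$(2\pi)^N\|g_n\|_{L^2}^2=\|g_n\|_{H^{-1}}^2+\|\operatorname{div}g_n\|_{H^{-1}}^2+\|\operatorname{curl}g_n\|_{H^{-1}}^2\to0 .$$

Since the $t_n$ were arbitrary, $u_n\to u$ in $L^2_{\rm loc}$ uniformly in $t$, and we may pass to the limit in (4.1). ∎

## 4.1 The 2D Euler equations

For $N=2$ and $p=1$, Corollary 4.1 excludes concentrations when $\alpha>\frac12$. For smaller $\alpha$, Lemma 2.1 supplies the estimate needed in the argument of [1, 11].

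**Theorem 4.1** *Let $N=2$, and let $\{\omega^\varepsilon\}$ be bounded in $L^\infty([0,T];\widetilde\vee^{12,\alpha}_{\rm loc})$ with $\alpha>0$. Then every limit $u$ in (4.2), taken as $\varepsilon\to0$, is a weak solution.*

**Proof.** Fix $\Phi$ and $t$, and put $v_n=u_n(t)-u(t)$. By (4.2) and bounded convergence in $t$, it suffices to show that $\int(D\Phi\,v_n)\cdot v_n\,dx\to0$.

Identify $\mathbb R^2$ with $\mathbb C$ and let $\bar\partial=\frac12(\partial_1+i\partial_2)$. Choose $\chi\in C_c^\infty$ equal to $1$ on the support of $\Phi(\cdot,t)$, and set

$$b=\Phi_1+i\Phi_2,\qquad w_n=\chi\,(v_{n,1}-iv_{n,2}),\qquad\mu_n=\bar\partial w_n=-\tfrac i2\chi\operatorname{curl}v_n+(v_{n,1}-iv_{n,2})\bar\partial\chi .$$

Since $\operatorname{div}\Phi=0$, we have $(D\Phi\,v_n)\cdot v_n=\operatorname{Re}(w_n^2\,\bar\partial b)$. The Cauchy–Schwarz inequality gives $L^2\subset\vee^{12,\alpha}$. Hence the $\mu_n$ are bounded in $\widetilde\vee^{12,\alpha}$, and they tend weakly to zero as measures.

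Mollification does not increase the $\vee$ norm. After changing $w_n$ by $o(1)$ in $L^2$, we may thus assume that the $w_n$ are smooth and supported in a fixed disc. Then $w_n=\frac1{\pi z}*\mu_n$. Integrating by parts and symmetrizing, we obtain

$$\int w_n^2\,\bar\partial b=-2\int b\,w_n\mu_n=-\frac1\pi\iint\frac{b(x)-b(y)}{x-y}\,\mu_n(x)\mu_n(y)\,dx\,dy. \tag{4.3}$$

The kernel is bounded, and continuous off the diagonal. Split it into a continuous part and a bounded part vanishing for $|x-y|\ge r$. The first contribution tends to zero because $\mu_n\otimes\mu_n\rightharpoonup0$.

For the second, note that if $|x-y|<r$, then $x,y\in B_r(z)$ for every $z$ within $r/2$ of their midpoint. By (2.1),

$$\iint_{|x-y|<r}|\mu_n(x)||\mu_n(y)|\,dx\,dy\le\frac4{\pi r^2}\int|\mu_n|(B_r(z))^2dz\le C|\log r|^{-2\alpha}.$$

Letting $n\to\infty$ and then $r\to0$ shows that (4.3) tends to zero. ∎

## 4.2 The 3D Euler equations

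Corollary 4.1 applies when $p>\frac65$. At the borderline $p=\frac65$, [12] obtains a bound from local alignment of the vorticity. Let the $\omega^\varepsilon(\cdot,t)$ be locally integrable, with directions $\boldsymbol\xi^\varepsilon=\omega^\varepsilon/|\omega^\varepsilon|$. The assumption is that, for fixed $\delta>0$, $K_0\ge0$ and $0\le\theta<1$,

$$|\boldsymbol\xi^\varepsilon(x,t)-\boldsymbol\xi^\varepsilon(y,t)|\le\sqrt2\,\theta\quad\text{if }|x-y|\le\delta\ \text{ and }\ |\omega^\varepsilon(x,t)|,|\omega^\varepsilon(y,t)|>K_0. \tag{4.4}$$

**Theorem 4.2** *Under (4.4), the functions $1_\Omega\,\omega^\varepsilon(\cdot,t)$ are bounded in $\vee^{\frac652}$, uniformly in $\varepsilon$ and $t\le T$, for every bounded $\Omega\subset\mathbb R^3$. In particular, if the vorticities are supported in a fixed bounded set, they are uniformly bounded in $\vee^{\frac652}$.*

**Proof.** We drop $\varepsilon$ and $t$. Given a ball of diameter $\delta$, let $e$ be the direction of $\omega$ at a point of the ball where $|\omega|>K_0$, or any unit vector if there is no such point. By (4.4),

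$$(1-\theta^2)|\omega|\le e\cdot\omega+2K_0$$

throughout the ball. For Lipschitz $\phi\ge0$ supported in it,

$$(1-\theta^2)\int|\omega|\phi\le\int u\cdot(\nabla\phi\times e)+2K_0\int\phi .$$

A fixed partition of unity and the local energy bound now give

$$\int|\omega|\phi\le C\|\phi\|_{H^1} \tag{4.5}$$

for all Lipschitz $\phi\ge0$ supported within distance $2$ of $\Omega$, with $C$ independent of $\varepsilon$ and $t$.

Take finitely many disjoint balls $B_j=B_{R_j}(x_j)$ that meet $\Omega$, with $R_j\le R_0$. Set

$$a_j=\frac1{R_j}\int_{B_j}|\omega|,\qquad S=\sum_ja_j^2R_j=\sum_j\frac1{R_j}\Big(\int_{B_j}|\omega|\Big)^2 .$$

We must bound $S$. The function $\phi_j=\min\{1,(2-|x-x_j|/R_j)_+\}$ equals $1$ on $B_j$ and satisfies $\|\phi_j\|_{H^1}^2\le CR_j$. As in the standard proof that capacity is subadditive [5, §4.7], take $\phi=\max_ja_j\phi_j$. Almost everywhere, the pair $(\phi,\nabla\phi)$ equals one of the pairs $a_j(\phi_j,\nabla\phi_j)$, so $\|\phi\|_{H^1}^2\le CS$. By (4.5),

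$$S=\sum_ja_j\int_{B_j}|\omega|\le\int|\omega|\phi\le C\sqrt S ,$$

and therefore $S\le C^2$. ∎
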